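\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newcommand{\pf}{\noindent{\it Proof.}~}
\newcommand{\qed}{\hfill\rule{6pt}{6pt}\medskip}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bV}{{\bf V}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\begin{center}
{\LARGE\bf Spectral gaps for branching processes with immigration and a class of generalized Fleming-Viot processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

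\begin{center}
\begin{minipage}{12cm}
\small
We bound the spectral gap of a subcritical measure-valued branching process with immigration from both sides, for general local mechanisms. The bounds coincide when the jump mechanisms are stable of arbitrary indices, which extends Handa's formula for the $\alpha$-CIR model. We then answer his question on the associated generalized Fleming-Viot process. For every $0<\alpha<1$ and every immigration measure, of total mass $\theta>0$, its gap lies between $\lambda_1/86$ and $\lambda_1=\theta/(1+\alpha)$. The exact rate of $L^2$-convergence is $\lambda_1$, and in general the gap is strictly smaller.
\end{minipage}
\end{center}

\section{Introduction}

The speed at which a Markov semigroup $(T(t))_{t\ge0}$ approaches its stationary distribution is often measured by the spectral gap, the largest $\kappa\ge0$ such that
\begin{equation}\label{1.1}
\var(T(t)\Psi)\le e^{-2\kappa t}\var(\Psi),\qquad \Psi\in L^2,\ t\ge0 .
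\end{equation}
This is also the best constant in the Poincar\'e inequality $\kappa\var(\Psi)\le\cE(\Psi)$ for the Dirichlet form $\cE$ \cite{Liggett}. Without reversibility it cannot be read off from eigenvalues, and it may vanish even if (\ref{1.1}) holds up to a constant factor.

Handa \cite{H14} studied two classes of non-reversible measure-valued jump processes, both indexed by $0<\alpha<1$ and by a finite measure $m$ on a type space $E$. The first consists of the measure-valued $\alpha$-CIR models. These are measure-valued branching processes with immigration (MBI-processes) whose branching is stable of index $1+\alpha$ and whose immigration is stable of index $\alpha$. His main theorem computes their gap. The second consists of generalized Fleming-Viot processes, obtained from the first class by normalization and time change \cite{BBC,FH}. When $\theta:=m(E)>1$, he showed that the variance of a bounded function of such a process is $O(t^{1-\theta}\log t)$. He asked whether the gap is positive, and he left the case $\theta\le1$ untreated. We extend his main theorem to general mechanisms and settle both problems.

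Our first result is already visible in one dimension. Consider the generator
\begin{align*}
LF(z)={}&\sigma zF''(z)+(c-bz)F'(z)+\int_0^\infty[F(z+y)-F(z)]\,n_I(dy)\\
&+z\int_0^\infty[F(z+y)-F(z)-yF'(z)]\,n_B(dy)
\end{align*}
with $b>0$. Let $\beta_*$ be the largest $\beta\le2$ for which the tails of $n_B$ and $n_I$, multiplied by $y^\beta$, are nonincreasing. Let $\beta^*$ be the supremum of those $\beta\le2$ for which the large jumps have a finite moment of order $\beta$. We prove that
\[
b\beta_*/2\le\gap(L)\le b\beta^*/2,
\]
together with a measure-valued version (Theorem \ref{t4.2}). The two sides agree for stable jumps of any indices, with or without diffusion and continuous immigration. The proof inserts $F(z)^2/z$ into the stationarity equation and uses the following form of Schwarz's inequality:
\begin{equation}\label{1.2}
\frac{F(z+y)^2}{z+y}-\frac{F(z)^2}{z}\le\frac{(F(z+y)-F(z))^2}{y},\qquad y,z>0 .
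\end{equation}

Now let $\cA_\alpha$ be the generalized Fleming-Viot generator, defined in (\ref{5.1}), and put $\lambda_1=\theta/(1+\alpha)$. For all $\alpha$, $E$ and $m$, apart from the trivial case of a one-point support, we prove that
\begin{equation}\label{1.3}
\lambda_1/86\le\gap(\cA_\alpha)\le\lambda_1
\end{equation}
(Theorem \ref{t5.5}). We also prove that the variance decays like $e^{-2\lambda_1t}$ up to a constant factor, and that this rate is optimal (Theorem \ref{t6.1}). In the diffusion case $\alpha=1$ the gap equals $\lambda_1$ \cite{S00}. This equality fails for $\alpha<1$, except possibly for the symmetric two-type model (Theorem \ref{t5.6}). We do not determine the exact value of $\gap(\cA_\alpha)$.

The obstacle to (\ref{1.3}) is that the stationary distribution of $\cA_\alpha$ comes from that of the $\alpha$-CIR model through an unbounded weight, which is not even integrable when $\theta\le1$. We control the weight by a Hardy-type inequality on Poisson space, and restore integrability by adding one independent atom.

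Several ingredients come from earlier work. Stannat \cite{S03,S05} studied gaps under continuous immigration, and reduced Poincar\'e inequalities for infinitely divisible laws to inequalities for their L\'evy measures. Handa adapted this reduction in \cite{H12,H14}, and our Section 3 is a semigroup version of it. The quotient $F(z)/z$ already occurs in the remainder formula (4.5) of \cite{H14}. In the absence of branching, the comparison of a L\'evy measure with its tail is the condition used for Ornstein-Uhlenbeck processes in \cite{GI}; see also \cite{RW}. Spectral expansions and total variation estimates for the one-dimensional processes are given in \cite{Og,CLP,LM}. They concern properties different from (\ref{1.1}). In Section 6 we use the coalescent with immigration \cite{F}, the polynomial eigenvalues (cf.\ \cite{G}), and a decomposition by the number of ancestors, as in \cite{EG} for the diffusion.

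Section 2 introduces the MBI-processes. Section 3 reduces their gap to a one-dimensional inequality, which is proved in Section 4. The gap of the generalized Fleming-Viot process is the subject of Section 5, and its exact rate of convergence is found in Section 6.

\section{The measure-valued branching processes with immigration}

Let $E$ be a compact metric space and $m$ a finite non-null Borel measure on $E$. We write $B_+(E)$ for the bounded nonnegative Borel functions, $\la\eta,f\ra=\int f\,d\eta$ and $\Psi_f(\eta)=e^{-\la\eta,f\ra}$. Integrals over a real variable are taken over $(0,\infty)$ unless otherwise stated. For a measure $n$ on $(0,\infty)$ we put $\bar n(y)=n((y,\infty))$.

To each $r\in E$ we attach a branching mechanism and an immigration mechanism,
\begin{align*}
R_r(\lambda)&=b(r)\lambda+\sigma(r)\lambda^2+\int(e^{-\lambda y}-1+\lambda y)\,n_B(r,dy),\\
I_r(\lambda)&=c(r)\lambda+\int(1-e^{-\lambda y})\,n_I(r,dy).
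\end{align*}
Here $b,\sigma,c\in B_+(E)$, $\inf b>0$, and $n_B,n_I$ are kernels for which $\int(y\wedge y^2)n_B(r,dy)$ and $\int(1\wedge y)n_I(r,dy)$ are bounded in $r$. To exclude degenerate equilibria we assume that $I_r\not\equiv0$ and that $R_r$ and $I_r$ are not both linear. Set
\[
\psi_r(\lambda)=\int_0^\lambda\frac{I_r(u)}{R_r(u)}\,du,\qquad \psi(f)=\int_E m(dr)\,\psi_r(f(r)).
\]
We assume $\psi(1)<\infty$, which is the condition for ergodicity.

Let $v_t(r,\lambda)$ solve $\partial_tv_t=-R_r(v_t)$ with $v_0=\lambda$, and put $V_tf(r)=v_t(r,f(r))$. Note that $\int_0^tI_r(v_s)ds=\psi_r(\lambda)-\psi_r(v_t)$. The MBI-process with these mechanisms (see Chapter 9 of \cite{Li}) therefore has the transition semigroup
\begin{equation}\label{2.1}
T(t)\Psi_f=e^{-\psi(f)+\psi(V_tf)}\,\Psi_{V_tf},\qquad f\in B_+(E).
\end{equation}
Its stationary distribution $Q$ is given by $E^Q[\Psi_f]=e^{-\psi(f)}$. The functions $\Psi_f$ span a dense subspace of $L^2(Q)$. We denote the generator by $\cL$ and define $\gap(\cL)$ by (\ref{1.1}).

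For $m$-a.e.\ $r$, $\psi_r=\int I_r(v_t)dt$ is finite and is a Bernstein function. Hence there is a measure $w_r$ on $[0,\infty)$ such that
\begin{equation}\label{2.2}
\frac{I_r(\lambda)}{R_r(\lambda)}=\psi_r'(\lambda)=\int_{[0,\infty)}e^{-\lambda z}w_r(dz).
\end{equation}
The L\'evy measure of $\psi_r$ is $\Lambda_r(dz)=z^{-1}w_r(dz)$ on $(0,\infty)$. Integrals against $w_r$ always include the origin.

\medskip
\noindent{\it Example.}~The measure-valued $\alpha$-CIR model of \cite{H14} with triplet $(a,b_0,m)$ corresponds to $R_r(\lambda)=\alpha^{-1}(a(r)\lambda^{1+\alpha}+b_0(r)\lambda)$ and $I_r(\lambda)=\lambda^\alpha$. Thus $b=b_0/\alpha$ in our notation.

\section{Associated quadratic forms}

We omit $r$ from the notation when it is fixed. Let $D$ be the linear span of the functions $1-e^{-\lambda z}$, $\lambda\ge0$. For $F\in D$ put
\begin{gather}
W_F(z)=2\sigma F'(z)^2+\int n_B(dy)\,(F(z+y)-F(z))^2,\label{3.1}\\
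\bU(F)=\int F^2\,d\Lambda,\qquad \bV(F)=\frac12\left[\int W_F\,dw+\int F^2\,dn_I\right].\nonumber
\end{gather}

\begin{lm}\label{l3.1}
Let $F_t(z)=\sum_ic_i(1-e^{-v_t(\lambda_i)z})$ be a finite sum. Then $\frac{d}{dt}\bU(F_t)=-2\bV(F_t)$.
\end{lm}

\pf The bilinear form of $\bU$, evaluated at $1-e^{-xz}$ and $1-e^{-x'z}$, is
\[
U(x,x')=\psi(x)+\psi(x')-\psi(x+x').
\]
Since $R\psi'=I$, we have
\begin{align*}
R(x)\partial_xU+R(x')\partial_{x'}U={}&[I(x)+I(x')-I(x+x')]\\
&+\psi'(x+x')\,[R(x+x')-R(x)-R(x')].
\end{align*}
The first bracket equals $\int(1-e^{-xy})(1-e^{-x'y})n_I(dy)$. The second equals $2\sigma xx'+\int(1-e^{-xy})(1-e^{-x'y})n_B(dy)$. By (\ref{2.2}), the right side is therefore the bilinear form of $2\bV$. \qed

\begin{thm}\label{t3.2}
Let $\kappa\ge0$. Suppose that, for $m$-a.e.\ $r$, $\kappa\bU_r(F)\le\bV_r(F)$ for all $F\in D$. Then $\gap(\cL)\ge\kappa$.
\end{thm}

\pf Let $\Psi=\sum_ic_i\Psi_{f_i}$ be a finite sum. Put $d_i=c_ie^{-\psi(f_i)}$ and
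\[
K_t(i,j)=\int_Em(dr)\,U_r(V_tf_i(r),V_tf_j(r)).
\]
By (\ref{2.1}),
\begin{equation}\label{3.2}
\var(T(t)\Psi)=\sum_{i,j}d_id_j\left(e^{K_t(i,j)}-1\right)=\sum_{N\ge1}\frac1{N!}\sum_{i,j}d_id_jK_t(i,j)^N .
\end{equation}
Lemma \ref{l3.1} and the hypothesis give $0\le K_t\le e^{-2\kappa t}K_0$ in the order of nonnegative definite matrices. By Schur's product theorem, entrywise powers preserve this order. So the $N$th term of (\ref{3.2}) is at most $e^{-2N\kappa t}$ times its value at $t=0$. This proves (\ref{1.1}) on a dense subspace, and hence on $L^2(Q)$. \qed

\section{Spectral gap for MBI-processes}

The following inequality holds for every pair of mechanisms.

\begin{lm}\label{l4.1}
For each $F\in D$,
\begin{align*}
b\,\bU(F)\le{}&\int w(dz)\left[\sigma F'(z)^2+\int(F(z+y)-F(z))^2\,\frac{\bar n_B(y)}{y}\,dy\right]\\
&+\int F(y)^2\,\frac{\bar n_I(y)}{y}\,dy .
\end{align*}
\end{lm}

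\pf Consider the identity
\begin{align}
&\int w(dz)\left[bH(z)-\sigma H'(z)-\int(H(z+y)-H(z))\,\bar n_B(y)\,dy\right]\nonumber\\
&\qquad=cH(0)+\int H(y)\,\bar n_I(y)\,dy.\label{4.1}
\end{align}
For $H(z)=e^{-\lambda z}$ it says that $\psi'(\lambda)R(\lambda)/\lambda=I(\lambda)/\lambda$, which is true. In this case each integrand has constant sign, and each term is at most $I(\lambda)/\lambda$ in absolute value. This bound is integrable near $0$ because $\psi(1)<\infty$. By Fubini's theorem, (\ref{4.1}) extends to $H(z)=\int h(\lambda)e^{-\lambda z}d\lambda$ with $h$ bounded and of bounded support.

The function $H(z)=F(z)^2/z$, with $H(0)=0$, is of this form, since
\[
\frac{(1-e^{-xz})(1-e^{-x'z})}{z}=\int_0^x\left(e^{-\lambda z}-e^{-(\lambda+x')z}\right)d\lambda .
\]
For this $H$ we have $\int H\,dw=\bU(F)$. We also have $H'\le(F')^2$ and, by (\ref{1.2}), $H(z+y)-H(z)\le(F(z+y)-F(z))^2/y$. Both inequalities remain true at $z=0$. Substituting them into (\ref{4.1}) proves the lemma. \qed

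Define Borel functions $\beta_*\le\beta^*$ on $E$ by
\begin{align*}
\beta_*(r)&=\max\{\beta\in[0,2]:\ y^\beta\bar n_B(r,y)\text{ and }y^\beta\bar n_I(r,y)\text{ are nonincreasing}\},\\
\beta^*(r)&=\sup\Big\{\beta\in[0,2]:\ \int_1^\infty y^\beta\,(n_B+n_I)(r,dy)<\infty\Big\}.
\end{align*}

\begin{thm}\label{t4.2}
For every MBI-process as in Section 2,
\[
\frac12\essinf_{(E,m)}\,(b\beta_*)\le\gap(\cL)\le\frac12\essinf_{(E,m)}\,(b\beta^*).
\]
\end{thm}

\pf If $y^\beta\bar n(y)$ is nonincreasing, then $\beta y^{-1}\bar n(y)dy\le n(dy)$. Since $\beta_*\le2$, Lemma \ref{l4.1} gives $b\beta_*\bU\le2\bV$. The lower bound now follows from Theorem \ref{t3.2}.

For the upper bound we use the test function $\Psi_1$, as in \cite{H14}. Write $v_t=v_t(r,1)$ and $\Delta_r(t)=U_r(v_t,v_t)$. By (\ref{3.2}),
\[
\var(T(t)\Psi_1)\ge e^{-2\psi(1)}\int_Em(dr)\,\Delta_r(t).
\]
If $0<\kappa<\gap(\cL)$, it follows that $\int e^{2\kappa t}\Delta_r(t)dt<\infty$ for $m$-a.e.\ $r$. Fix such an $r$ and put
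\[
k(x)=2\sigma x^2+\int(1-e^{-xy})^2(n_B+n_I)(dy).
\]
Since $\psi'$ is nonincreasing and $v_t\le1$, Lemma \ref{l3.1} shows that $-\Delta_r'(t)\ge\min\{1,\psi'(2)\}\,k(v_t)$. As $\Delta_r(t)\to0$, Fubini's theorem yields $\int e^{2\kappa t}k(v_t)dt<\infty$.

Let $b'>b$. Because $v_t\to0$ and $R(\lambda)/\lambda\to b$ as $\lambda\to0$, there is $x_0>0$ with $v_t\ge x_0e^{-b't}$ for all $t$. The function $k$ is increasing, so
\[
\int_0^{x_0}x^{-1-p}k(x)\,dx<\infty,\qquad p=2\kappa/b' .
\]
By nondegeneracy $\liminf_{x\to0}k(x)/x^2>0$, whence $p<2$. Moreover $k(x)\ge(1-e^{-1})^2(\bar n_B+\bar n_I)(1/x)$, whence $\int_1^\infty y^p(n_B+n_I)(dy)<\infty$. Thus $p\le\beta^*(r)$. Letting $b'\downarrow b$ gives $2\kappa\le b(r)\beta^*(r)$ for $m$-a.e.\ $r$. \qed

\noindent{\it Remarks.}~(i) Suppose that
\[
R(\lambda)=b\lambda+\sigma\lambda^2+a_1\lambda^{1+\alpha_1},\qquad I(\lambda)=c\lambda+a_2\lambda^{\alpha_2},
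\]
where $a_1,a_2\ge0$, $0<\alpha_1,\alpha_2<1$, and every parameter may depend on $r$. Then $\beta_*=\beta^*=:\beta$ and
\[
\gap(\cL)=\frac12\essinf_{(E,m)}\,(b\beta),\qquad
\beta=\begin{cases}\alpha_2&(a_2>0)\\ 1+\alpha_1&(a_2=0,\ a_1>0)\\ 2&(a_1=a_2=0).\end{cases}
\]
For the Example in Section 2 this is $\frac12\essinf b_0$, which is Theorem 4.3 of \cite{H14}. For the interest rate model of \cite{JMS}, where $a_2=0$, the gap is $(1+\alpha_1)b/2$. The formula also explains the discontinuity at $\alpha=1$ noted in \cite{H14}: the jumps disappear there, and $\beta$ becomes $2$ instead of $1$.

(ii) The two bounds need not agree. For instance, exponentially distributed jumps have $\beta_*=0$ and $\beta^*=2$.

\section{Spectral gap for generalized Fleming-Viot processes}

From now on $0<\alpha<1$ and $m=\theta\nu$, where $\theta>0$ and $\nu$ is a probability measure on $E$ that is not a point mass. Let $\cP_n$ be the space of functions $\Phi_f(\mu)=\la\mu^{\otimes n},f\ra$, $f\in C(E^n)$, of a probability measure $\mu$, and let $\cF_1=\bigcup_n\cP_n$. Writing $B_{c_1,c_2}$ for the beta distribution, define on $\cF_1$
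\begin{align}
\cA_\alpha\Phi(\mu)=\int_0^1\!\!\int_E&\left(\frac{B_{1-\alpha,1+\alpha}(du)}{u^2}\,\mu(dr)+\frac{B_{1-\alpha,\alpha}(du)}{(1+\alpha)u}\,m(dr)\right)\nonumber\\
&\times[\Phi((1-u)\mu+u\delta_r)-\Phi(\mu)],\label{5.1}
\end{align}
the integral in $r$ being taken first. We need three facts from Section 3 of \cite{H13}.

First, the closure of $\cA_\alpha$ generates a Feller semigroup $(S(t))_{t\ge0}$.

Second, let $\Theta_Jf$ be obtained from $f\in C(E^n)$ by identifying the variables indexed by $J\subset\{1,\dots,n\}$. Let $\Xi_Jf$ be obtained by also integrating their common value against $\nu$. Then
\begin{equation}\label{5.2}
\cA_\alpha\Phi_f=\sum_{|J|\ge2}p_{n,|J|}(\Phi_{\Theta_Jf}-\Phi_f)+\sum_{|J|\ge1}i_{n,|J|}(\Phi_{\Xi_Jf}-\Phi_f),
\end{equation}
where, with $(x)_k=\Gamma(x+k)/\Gamma(x)$,
\[
p_{n,k}=\frac{(1-\alpha)_{k-2}(1+\alpha)_{n-k}}{(n-1)!},\qquad
i_{n,k}=\frac{\theta\,(1-\alpha)_{k-1}(\alpha)_{n-k}}{(1+\alpha)(n-1)!}.
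\]
The total rate in (\ref{5.2}) is
\begin{equation}\label{5.3}
\lambda_n=\frac{(n-1+\theta)(1+\alpha)_{n-1}}{(1+\alpha)(n-1)!},\qquad\text{so that}\quad\lambda_1=\frac{\theta}{1+\alpha}.
\end{equation}

Third, call a random measure $\eta$ stable with parameter $\gamma$ if $\EE[e^{-\la\eta,f\ra}]=e^{-\la\gamma,f^\alpha\ra}$. Let $\xi$ be stable with a random parameter whose law is the Dirichlet law ${\cal D}_m$. By Theorem 3.2 of \cite{H13}, for every $\theta>0$ the unique stationary distribution is
\begin{equation}\label{5.4}
P(\cdot)=\Gamma(1+\alpha)\,\EE\left[\xi(E)^{-\alpha};\ \xi/\xi(E)\in\cdot\,\right].
\end{equation}

By (\ref{5.2}), the dense subspace $\cF_1$ of $L^2(P)$ is invariant under $S(t)$. Hence $\gap(\cA_\alpha)$ is the largest $\kappa$ such that $\kappa\var_P(\Phi)\le\cE(\Phi):=-E^P[\Phi\,\cA_\alpha\Phi]$ for all $\Phi\in\cF_1$.

Fix $\Phi\in\cF_1$. For non-null $\eta$ put
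\[
\Psi(\eta)=\Phi(\eta/\eta(E)),\qquad F_{\eta,r}(z)=\Psi(\eta+z\delta_r)-\Psi(\eta).
\]
In this section we take
\[
n_B(dy)=\frac{(1+\alpha)\,dy}{\Gamma(1-\alpha)y^{2+\alpha}},\qquad n_I(dy)=\frac{\alpha\,dy}{\Gamma(1-\alpha)y^{1+\alpha}},
\]
and $W_F$ is given by (\ref{3.1}) with $\sigma=0$. Define $\cJ=\cJ_B+\cJ_I$ by
\[
\cJ_B(\eta)=\int_E\eta(dr)\int F_{\eta,r}^2\,dn_B,\qquad \cJ_I(\eta)=\int_Em(dr)\int F_{\eta,r}^2\,dn_I .
\]
These functions are homogeneous of degree $-\alpha$. The substitution $u=y/(\eta(E)+y)$ shows that $\cJ(\eta)$ equals $\Gamma(2+\alpha)\eta(E)^{-\alpha}$ times the value of $\cA_\alpha(\Phi^2)-2\Phi\,\cA_\alpha\Phi$ at $\eta/\eta(E)$. So (\ref{5.4}) gives
\begin{equation}\label{5.5}
\EE[\cJ(\xi)]=2(1+\alpha)\cE(\Phi)=\theta d,\qquad\text{where}\quad d:=2\cE(\Phi)/\lambda_1 .
\end{equation}

We shall use the following scaling property. Suppose that $\eta$ is stable with a random parameter $\gamma$, and that $G=\gamma(E)$ is independent of $\gamma/G$, which has law ${\cal D}_m$. Then $G^{-1/\alpha}\eta$ is independent of $G$ and has the law of $\xi$. Consequently, for every constant $c$,
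\begin{gather}
\EE[\cJ(\eta)]=\EE[1/G]\,\theta d,\label{5.6}\\
\var_P(\Phi)\le E^P[(\Phi-c)^2]=\Gamma(1+\alpha)\,\EE\left[G\,\eta(E)^{-\alpha}(\Psi(\eta)-c)^2\right].\label{5.7}
\end{gather}

Let $(Y_g)_{g\ge0}$ be a subordinator with $\EE[e^{-\lambda Y_g}]=e^{-g\lambda^\alpha}$, and let $s_g$ be the law of $Y_g$. Let $\tau$ be an independent exponential variable of mean $1$. Put
\[
\Lambda=\int g^{-1}e^{-g}s_g\,dg,\qquad \pi=\int e^{-g}s_g\,dg,\qquad \overline W_F(g)=g^{-1}\EE[Y_gW_F(Y_g)].
\]
Thus $\Lambda$ is the L\'evy measure of $\log(1+\lambda^\alpha)$, and $\pi$ is the law of $Y_\tau$, with Laplace transform $(1+\lambda^\alpha)^{-1}$. Our first lemma is a localized form of Lemma \ref{l4.1}.

\begin{lm}\label{l5.1}
For $F=F_{\eta,r}$ and every $g>0$,
\begin{equation}\label{5.8}
g^{-1}\EE[F(Y_g)^2]\le\int F^2\,dn_I+\frac12\int_0^g\overline W_F(h)\,dh .
\end{equation}
Consequently $\int F^2d\Lambda\le\int F^2dn_I+\frac12\int zW_F(z)\Lambda(dz)$.
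\end{lm}

\pf For $H(z)=e^{-\lambda z}$ we have
\begin{align*}
g^{-1}\EE[Y_gH(Y_g)]={}&\int yH(y)\,n_I(dy)\\
&+\int_0^g\frac{dh}{h}\,\EE\left[Y_h\int(H(Y_h+y)-H(Y_h))\,n_I(dy)\right].
\end{align*}
Indeed, the three terms are $\alpha\lambda^{\alpha-1}$ times $e^{-g\lambda^\alpha}$, $1$ and $e^{-g\lambda^\alpha}-1$, respectively. Let $\rho=\eta(E)$. Integrating against $\lambda^{k-1}e^{-\lambda\rho}d\lambda$ extends the identity to $H(z)=(\rho+z)^{-k}$, $k\ge1$.

The function $F$ is a polynomial in $(\rho+z)^{-1}$ that vanishes at $z=0$. So $F(z)^2/z$ is a linear combination of the functions $(\rho+z)^{-k}$, $k\ge1$, and the identity applies to it. Now (\ref{5.8}) follows from (\ref{1.2}) and
\[
y^{-1}n_I(dy)=\frac{\alpha}{1+\alpha}\,n_B(dy)\le\frac12\,n_B(dy).
\]
Integrating (\ref{5.8}) against $e^{-g}dg$ gives the last assertion. \qed

\begin{lm}\label{l5.2}
We have $\Gamma(1+\alpha)\pi(dz)\le z^\alpha\Lambda(dz)$ and $\Gamma(1+\alpha)\EE[\tau\,|\,Y_\tau]\le2Y_\tau^\alpha$.
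\end{lm}

\pf Let $M=Y_1^{-\alpha}$, whose moments are $\EE[M^k]=k!/\Gamma(1+k\alpha)$. Put $u_k(x)=\EE[M^ke^{-xM}]$. The substitution $z=g^{1/\alpha}Y_1$, that is, $g=z^\alpha M$, gives
\[
\Lambda(dz)=\alpha z^{-1}u_0(z^\alpha)\,dz,\qquad \pi(dz)=\alpha z^{\alpha-1}u_1(z^\alpha)\,dz,
\]
and $\EE[\tau\,|\,Y_\tau=z]=z^\alpha u_2(z^\alpha)/u_1(z^\alpha)$. The ratio $u_{k+1}/u_k$ is nonincreasing, since its derivative is minus a variance. Hence $u_1/u_0\le1/\Gamma(1+\alpha)$ and $u_2/u_1\le2\Gamma(1+\alpha)/\Gamma(1+2\alpha)$. Finally, $\Gamma(1+\alpha)^2\le\Gamma(1+2\alpha)$ by log-convexity. \qed

Take a Poisson process of points $(r,g,z)$ with intensity $m(dr)\,g^{-1}e^{-g}dg\,s_g(dz)$, and put
\[
\gamma_0=\sum g\,\delta_r,\qquad\eta_0=\sum z\,\delta_r,\qquad G_0=\gamma_0(E).
\]
Then $\gamma_0$ is a gamma random measure. So $G_0$ has the gamma law of shape $\theta$ and is independent of $\gamma_0/G_0$, which has law ${\cal D}_m$. Given $\gamma_0$, the measure $\eta_0$ is stable with parameter $\gamma_0$.

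We use two standard facts (\cite{LP}, Theorems 4.1 and 18.7). The Mecke formula says that the expectation of a sum over the points equals the integral, against the intensity, of the expected summand with that point added. The Poincar\'e inequality bounds the variance of a functional by the integral, against the intensity, of the mean square increment caused by adding a point.

Part (ii) of the next lemma is the Hardy-type inequality announced in the Introduction.

\begin{lm}\label{l5.3}
Let $\omega$ be a finite random measure independent of the Poisson process. Put $\eta=\eta_0+\omega$, $\rho=\eta(E)$ and
\[
u=\EE\int_Em(dr)\int F_{\eta,r}^2\,d\Lambda .
\]
(i) $\EE[\var(\Psi(\eta)\,|\,\omega)]\le u\le\EE[\cJ(\eta)]$.\\
(ii) For every constant $c$,
\[
\Gamma(1+\alpha)\,\EE\left[G_0\rho^{-\alpha}(\Psi(\eta)-c)^2\right]\le\left(\EE[(\Psi(\eta)-c)^2]^{1/2}+2u^{1/2}\right)^2 .
\]
(iii) $\displaystyle\EE[\cJ_B(\xi)]=\EE\int_Em(dr)\int(1+h)^{1-\theta}\,\overline W_{F_{\xi,r}}(h)\,dh$.
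\end{lm}

\pf (i) The first inequality is the Poincar\'e inequality, applied given $\omega$. The second follows from Lemma \ref{l5.1}, because the Mecke formula gives
\[
\EE\int_Em(dr)\int zW_{F_{\eta,r}}(z)\,\Lambda(dz)=\EE\int_E\eta_0(dr)\int F_{\eta,r}^2\,dn_B\le\EE[\cJ_B(\eta)].
\]

(ii) We may take $c=0$. Introduce the measures
\[
a_\rho(dz)=\frac{\Gamma(1+\alpha)}{(\rho+z)^\alpha}\,\pi(dz),\qquad b_\rho(dz)=\frac{z}{\rho+z}\,\Lambda(dz).
\]
Both are dominated by $\Lambda$, the first by Lemma \ref{l5.2}. They also have the same total mass. Indeed, writing $(\rho+z)^{-\alpha}$ and $(\rho+z)^{-1}$ as Laplace transforms, we find that each mass equals
\[
\int e^{-\lambda\rho}\,\frac{\alpha\lambda^{\alpha-1}}{1+\lambda^\alpha}\,d\lambda .
\]
Let $\|\cdot\|_a$ and $\|\cdot\|_b$ be the $L^2$-norms for $\EE\int m(dr)\int a_\rho(dz)$ and $\EE\int m(dr)\int b_\rho(dz)$. Write $\Psi^0=\Psi(\eta)$ and $\Psi^+=\Psi(\eta+z\delta_r)$. Equality of the masses gives $\|\Psi^0\|_a=\|\Psi^0\|_b$. Domination by $\Lambda$ shows that $\Psi^+-\Psi^0$ has both norms at most $u^{1/2}$. Therefore
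\[
\|\Psi^+\|_a\le\|\Psi^0\|_a+u^{1/2}=\|\Psi^0\|_b+u^{1/2}\le\|\Psi^+\|_b+2u^{1/2}.
\]
It remains to note that, by the Mecke formula,
\begin{align*}
\|\Psi^+\|_a^2&=\Gamma(1+\alpha)\,\EE[G_0\rho^{-\alpha}\Psi(\eta)^2],\\
\|\Psi^+\|_b^2&=\EE[\eta_0(E)\rho^{-1}\Psi(\eta)^2]\le\EE[\Psi(\eta)^2].
\end{align*}

(iii) Realize $\xi$ as $G_0^{-1/\alpha}\eta_0$, which is independent of $G_0$. By homogeneity and the Mecke formula,
\[
\EE[\cJ_B(\xi)]=\EE[G_0\cJ_B(\eta_0)]=\EE\int_Em(dr)\int e^{-g}(G_0+g)\,\overline W_{F_{\eta_0,r}}(g)\,dg .
\]
Scaling gives $\overline W_{F_{\eta_0,r}}(G_0h)=G_0^{-2}\,\overline W_{F_{\xi,r}}(h)$. Substitute $g=G_0h$ and use $\EE[e^{-G_0h}]=(1+h)^{-\theta}$. \qed

The choice $\omega=0$ is useless for $\theta\le1$, since then $\EE[1/G_0]=\infty$. For small $\theta$ we take instead
\begin{equation}\label{5.9}
\omega=Y_\tau\delta_X,\qquad\gamma=\gamma_0+\tau\delta_X,\qquad G=G_0+\tau,
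\end{equation}
where $X$ has law $\nu$, and $X$, $\tau$, $Y$ and the Poisson process are independent. Then $\eta=\eta_0+\omega$ is stable with parameter $\gamma$. The total mass $G$ has the gamma law of shape $\theta+1$ and is independent of $\gamma/G$. The law of $\gamma/G$ is $\int\nu(dr){\cal D}_{m+\delta_r}$, which is known to equal ${\cal D}_m$ \cite{Se}. So (\ref{5.6}) and (\ref{5.7}) apply with $\EE[1/G]=1/\theta$, and Lemma \ref{l5.3} (i) gives
\begin{equation}\label{5.10}
u\le d .
\end{equation}
The price is that the variance created by $\omega$ must also be estimated.

\begin{lm}\label{l5.4}
Suppose that $\theta\le2$ and let $\omega$ be as in (\ref{5.9}). Then $\var(\Psi(\eta))\le(3+4\theta)d$.
\end{lm}

\pf Put $\varphi(\omega)=\EE[\Psi(\eta)\,|\,\omega]$ and $\chi(x)=\EE[\Psi(\eta)\,|\,\tau=x]$. Since $\eta_0$ is independent of $(\tau,\omega)$,
\[
\var(\Psi(\eta))=\EE[\var(\Psi(\eta)\,|\,\omega)]+\EE[\var(\varphi(\omega)\,|\,\tau)]+\var(\chi(\tau)).
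\]
The first term is at most $d$, by Lemma \ref{l5.3} (i) and (\ref{5.10}).

For the second term, let $\omega'=Y'_\tau\delta_{X'}$, where $(Y',X')$ is an independent copy of $(Y,X)$. Compare both $\eta_0+\omega$ and $\eta_0+\omega'$ with $\eta_0+\omega+\omega'$. By Jensen's inequality and symmetry,
\[
\EE[\var(\varphi(\omega)\,|\,\tau)]\le\tfrac12\EE[(\Psi(\eta_0+\omega)-\Psi(\eta_0+\omega'))^2]\le2\EE[(\Psi(\eta+\omega')-\Psi(\eta))^2].
\]
Realize $\xi$ as $G^{-1/\alpha}\eta$. Given $(\tau,G,\eta)$, the measure $G^{-1/\alpha}\omega'$ has the law of $Y'_g\delta_{X'}$ with $g=\tau/G\le1$. By (\ref{5.8}), the last expectation is therefore at most
\[
\frac1\theta\,\EE\int_Em(dr)\left[\int F_{\xi,r}^2\,dn_I+\frac12\int_0^1\overline W_{F_{\xi,r}}(h)\,dh\right].
\]
Since $(1+h)^{1-\theta}\ge\frac12$ on $[0,1]$, Lemma \ref{l5.3} (iii) bounds this by $\theta^{-1}\EE[\cJ(\xi)]=d$. So the second term is at most $2d$.

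For the third term, homogeneity gives $\chi(x)=\EE[\Psi(x^{-1/\alpha}\eta_0+Y_1\delta_X)]$. The measure $x^{-1/\alpha}\eta_0$ is stable with parameter $\gamma_0/x$. The law of $\gamma_0/x$ has density $x^\theta e^{-(x-1)G_0}$ with respect to that of $\gamma_0$. Hence
\[
\chi(x)=\EE\left[x^\theta e^{-(x-1)G_0}\,\Psi(\eta_0+Y_1\delta_X)\right].
\]
Differentiating, and then undoing the change of measure, we get
\[
x\chi'(x)=\EE[(\theta-G_0)\Psi(\eta)\,|\,\tau=x].
\]
The variable $G_0$ is independent of $(\tau,\omega)$ and has mean and variance $\theta$. By Schwarz's inequality,
\[
\EE[(\tau\chi'(\tau))^2]\le\theta\,\EE[\var(\Psi(\eta)\,|\,\omega)]\le\theta d .
\]
So the third term is at most $4\theta d$ once we know that
\begin{equation}\label{5.11}
\var(\chi(\tau))\le4\,\EE[(\tau\chi'(\tau))^2].
\end{equation}
This is the Poincar\'e inequality for the Gumbel law, and we include a proof. Let $K(x,y)=e^{-x\vee y}(1-e^{-x\wedge y})$. Hoeffding's covariance formula and Schwarz's inequality give
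\begin{align*}
\var(\chi(\tau))&=\iint K(x,y)\chi'(x)\chi'(y)\,dx\,dy\\
&\le\int\chi'(x)^2x^{3/2}\left(\int K(x,y)y^{-3/2}dy\right)dx .
\end{align*}
The inner integral equals $2\int_0^x(y^{-1/2}-\Gamma(\frac12))e^{-y}dy$. This is at most $4x^{1/2}e^{-x}$, because the difference vanishes at $0$ and at $\infty$ and has derivative $(2\Gamma(\frac12)-4x^{1/2})e^{-x}$. This proves (\ref{5.11}). \qed

The main result of this section follows by combining these lemmas.

\begin{thm}\label{t5.5}
For every $0<\alpha<1$, every $\theta>0$ and every $\nu$ that is not a point mass,
\[
\frac{\theta}{86(1+\alpha)}\le\gap(\cA_\alpha)\le\frac{\theta}{1+\alpha}.
\]
If $\theta>1$, then also $\gap(\cA_\alpha)\ge(\theta-1)/(18(1+\alpha))$.
\end{thm}

\pf Suppose first that $\theta>1$. Take $\omega=0$, $G=G_0$ and $c=\EE[\Psi(\eta_0)]$. By (\ref{5.7}), Lemma \ref{l5.3} and (\ref{5.6}),
\[
\var_P(\Phi)\le9u\le\frac{9\theta d}{\theta-1}=\frac{18(1+\alpha)}{\theta-1}\,\cE(\Phi).
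\]
This is the last assertion. It gives $\gap(\cA_\alpha)\ge\lambda_1/54$ for $\theta\ge3/2$.

Suppose next that $\theta\le3/2$. Take $\omega$ as in (\ref{5.9}) and $c=\EE[\Psi(\eta)]$. By Lemma \ref{l5.4}, $\EE[(\Psi(\eta)-c)^2]\le9d$. We split $G=G_0+\tau$ in (\ref{5.7}). By Lemma \ref{l5.3} (ii) and (\ref{5.10}), the part with $G_0$ is at most $(3+2)^2d=25d$. For the other part, note that $\eta$ depends on $\tau$ only through $Y_\tau$, and that $\rho\ge Y_\tau$. Lemma \ref{l5.2} then gives
\[
\Gamma(1+\alpha)\,\EE\left[\tau\rho^{-\alpha}(\Psi(\eta)-c)^2\right]\le2\,\EE[(\Psi(\eta)-c)^2]\le18d .
\]
Altogether $\var_P(\Phi)\le43d=86\,\cE(\Phi)/\lambda_1$.

For the upper bound, choose $f\in C(E)$ with $\la\nu,f\ra=0$ and $\la\nu,f^2\ra>0$, and let $\ell(\mu)=\la\mu,f\ra$. Then $\cA_\alpha\ell=-\lambda_1\ell$. Integrating (\ref{5.2}) against $P$ for $n=1,2$ gives $E^P[\ell]=0$ and
\begin{equation}\label{5.12}
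E^P[\ell\,\la\mu,g\ra]=q_2\la\nu,fg\ra,\qquad q_2=\frac{1+(1-\alpha)\lambda_1}{1+\theta},
\end{equation}
for $g\in C(E)$. In particular $\var_P(\ell)>0$, and so $\gap(\cA_\alpha)\le\lambda_1$. \qed

In view of the diffusion case one might expect the upper bound to be attained. A third moment calculation, in the spirit of the discussion of irreversibility in \cite{H13}, shows that it is not.

\begin{thm}\label{t5.6}
If $\nu$ is neither a point mass nor uniform on two points, then $\gap(\cA_\alpha)<\lambda_1$.
\end{thm}

\pf There is a Borel set $A$ with $\nu(A)\notin\{0,\frac12,1\}$. Approximating ${\bf 1}_A-\nu(A)$ in $L^3(\nu)$, we find $f\in C(E)$ with $\la\nu,f\ra=0$ and $\la\nu,f^3\ra\ne0$. Let $\ell=\la\mu,f\ra$.

If the gap were $\lambda_1$, the quadratic form $\cE-\lambda_1\var_P$ would be nonnegative and would vanish at $\ell$. Its polarization would then vanish at $(\ell,\ell^2)$, which means that $E^P[\ell\,(\cA_\alpha+\lambda_1)\ell^2]=0$.

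On the other hand, (\ref{5.2}) gives
\[
\cA_\alpha\ell^2=\la\mu,f^2\ra+(1-\alpha)\lambda_1\la\nu,f^2\ra-(1+\theta)\ell^2 .
\]
Integrating (\ref{5.2}) against $P$ for $n=3$ gives $E^P[\ell^3]=q_3\la\nu,f^3\ra$, where
\[
q_3=\frac{1-\alpha+3(1+\alpha)q_2+(1-\alpha)(2-\alpha)\lambda_1}{(2+\alpha)(2+\theta)} .
\]
With (\ref{5.12}) we obtain
\begin{align*}
E^P[\ell\,(\cA_\alpha+\lambda_1)\ell^2]&=\big(q_2-(1+\alpha\lambda_1)q_3\big)\la\nu,f^3\ra\\
&=-\frac{\alpha(1-\alpha)\lambda_1^2\,(4+\alpha+(2-\alpha)\theta)}{(2+\alpha)(1+\theta)(2+\theta)}\,\la\nu,f^3\ra\ne0,
\end{align*}
a contradiction. \qed

\section{The exact rate of convergence}

If a constant factor is allowed, the rate $\lambda_1$ is attained after all. In this section $\|\cdot\|$ is the norm of $L^2(P)$. Let $\overline{\cP}_n$ be the closure of $\cP_n$ in $L^2(P)$, and let $\cP_0$ be the constants.

\begin{lm}\label{l6.1}
Suppose that $\lambda_{n+1}>2\delta>0$. There is $C=C(\alpha,\theta,n,\delta)$ such that
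\[
{\rm dist}(S(t)\Phi,\overline{\cP}_n)\le Ce^{-\delta t}\|\Phi\|,\qquad\Phi\in L^2(P),\ t\ge0 .
\]
\end{lm}

\pf Consider a process of partitions whose blocks are either active or frozen, started from active singletons. When there are $j$ active blocks, any $k\ge2$ of them merge into an active block at rate $p_{j,k}$. Any $k\ge1$ of them merge into a frozen block at rate $i_{j,k}$. Frozen blocks never change. Both arrays satisfy $x_{j,k}=x_{j+1,k}+x_{j+1,k+1}$. So the chains on $\{1,\dots,N\}$ are consistent in $N$ and define a process on the positive integers. Let $N_t$ be its number of active blocks.

In the chain on $\{1,\dots,N\}$, the number of active blocks leaves $j$ at rate $\lambda_j$ and always decreases. The time it needs to fall to $n$ or below is thus stochastically bounded by a sum of independent exponential variables with rates $\lambda_j$, $j>n$. By (\ref{5.3}), $\lambda_j$ is increasing and of order $j^{1+\alpha}$. Letting $N\to\infty$ in the exponential Markov inequality gives
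\[
\PP(N_t>n)\le C^2e^{-2\delta t},\qquad C^2=\prod_{j>n}\frac{\lambda_j}{\lambda_j-2\delta}<\infty .
\]

Give the blocks at time $t$ independent types, with law $\mu$ for active blocks and $\nu$ for frozen ones. Let $Z_i$ be the type of the block containing $i$. The sequence $(Z_i)$ is exchangeable, and (\ref{5.2}) shows that $\EE[f(Z_1,\dots,Z_N)]=S(t)\Phi_f(\mu)$ for $f\in C(E^N)$. By de Finetti's theorem, its limiting empirical measure $\mu_t$ satisfies $\EE[\Phi(\mu_t)]=S(t)\Phi(\mu)$ for all bounded Borel $\Phi$.

On $\{N_t\le n\}$, the measure $\mu_t$ is a function of at most $n$ independent $\mu$-distributed types and of independent data whose law does not involve $\mu$. Hence
\[
\Phi_n(\mu):=\EE[\Phi(\mu_t);N_t\le n]=\la\mu^{\otimes n},f\ra
\]
for a bounded Borel function $f$. Approximating $f$ by continuous functions in $L^2(E^P[\mu^{\otimes n}])$ shows that $\Phi_n\in\overline{\cP}_n$. By Schwarz's inequality,
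\[
|S(t)\Phi-\Phi_n|^2\le\PP(N_t>n)\,S(t)(\Phi^2).
\]
Integration against $P$ proves the lemma for bounded $\Phi$. The general case follows by density. \qed

\begin{thm}\label{t6.1}
For every $0<\alpha<1$ and $\theta>0$ there is $C=C(\alpha,\theta)$ such that, for every $E$ and every $\nu$ that is not a point mass,
\[
e^{-2\lambda_1t}\le\sup_{\var_P(\Phi)=1}\var_P(S(t)\Phi)\le Ce^{-2\lambda_1t},\qquad t\ge0 .
\]
\end{thm}

\pf The eigenfunction $\ell$ from the proof of Theorem \ref{t5.5} gives the lower bound.

For the upper bound, let $\Phi$ have mean $0$ and norm $1$. Choose $n$ with $\lambda_{n+1}>2\lambda_2$, and put $K=S(1)$ and $x_j=e^{-\lambda_j}$. By (\ref{5.2}), $K-x_j$ maps $\cP_j$ into $\cP_{j-1}$. So $\Pi=\prod_{j=1}^n(K-x_j)$ maps $\overline{\cP}_n$ into the constants. Since $\Pi$ preserves mean zero, it annihilates the mean-zero elements of $\overline{\cP}_n$, among them the orthogonal projection of $K^k\Phi$ onto $\overline{\cP}_n$. Lemma \ref{l6.1} with $\delta=\lambda_2$ then gives
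\[
\|\Pi K^k\Phi\|\le2^nCx_2^k,\qquad k=0,1,\dots
\]

We remove the factors of $\Pi$ one at a time. If vectors $y_k$ satisfy $\|y_{k+1}-xy_k\|\le C'a^k$ with positive $x\ne a$, then summing a geometric series gives
\[
\|y_k\|\le\|y_0\|x^k+C'\,\frac{\max\{a,x\}^k}{|a-x|}.
\]
Take $a=(x_1+x_2)/2$. Removing $K-x_n,\dots,K-x_2$ in turn preserves a bound of order $a^k$. Removing $K-x_1$ then gives $\|K^k\Phi\|\le C''x_1^k$. All constants depend only on $\alpha$ and $\theta$. Since $S(t)$ is a contraction, the bound extends from integer to real times. \qed

Theorem \ref{t6.1} replaces the algebraic estimate in Theorem 5.5 of \cite{H14} by the optimal exponential one, for all square integrable functions and all $\theta>0$. Theorems \ref{t5.5} and \ref{t5.6} show that the gap is within an absolute factor of this rate, and in general strictly below it. The constant $86$ has not been optimized. The exact gap remains unknown, as does the strictness of $\gap(\cA_\alpha)\le\lambda_1$ when $\nu$ is uniform on two points.

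\end{document}
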